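# A short proof of the linearization theorem for pure traction elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maor and Mora derived linear elasticity from finite elasticity, by Γ-convergence, for all equilibrated traction and body forces. We give a short proof of their compactness, Γ-convergence and convergence-of-minimizers theorems, in every dimension and under the same hypotheses. It rests on two observations. In half-angle coordinates on SO(n), the work of the forces is exactly a quadratic form. And geometric rigidity, applied to the difference between a displacement and its weak limit, adds a coercive remainder to the lower bound. The remainder gives strong $W^{1,2}$ convergence of almost minimizers.

## 1. Previous work and what is new

Dal Maso, Negri and Percivale [DNP] derived linear elasticity as a Γ-limit under Dirichlet conditions, using the rigidity estimate of Friesecke, James and Müller [FJM]. Maddalena, Percivale and Tomarelli [MPT] treated pure traction when a unique rotation maximizes the work of the forces.

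Maor and Mora [MM, Theorems 5.1–5.3] removed this restriction. They found the full Γ-limit, including the cost of fluctuations of order $\sqrt\varepsilon$ around the set $\mathcal R$ of maximizing rotations. This is the result we reprove. Numbering and comparisons refer to the August 2020 arXiv version of [MM].

Later work goes in other directions:

- Mainini and Percivale [MP] prove convergence of minimizers for $n=3$, allowing weaker growth or incompressibility. Their limit has no fluctuation variable.
- Mora and Riva [MR] treat pressure loads.
- Conti, Dolzmann and Müller [CDM, Proposition 7.3] derive compactness and the lower bound for the energy without loads from a new approximation theorem.

I know of no proof of the full theorem simpler than the one in [MM].

**What is new is the proof**, which reduces the theorem to two short lemmas.

1. In [MM], three lemmas on geodesics and a midpoint argument show that $\mathcal R$ is a manifold. A contradiction argument in its normal bundle then bounds the fluctuation. A further chain of distance estimates shows that the limiting fluctuation does not depend on the reference configuration. Lemma 1 replaces all three steps by one explicit chart. In this chart $\mathcal R$ is a linear subspace, and the fluctuation is the coordinate orthogonal to it.

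2. In [MM], strong convergence of minimizers requires a separate argument with Korn's inequality in $L^p$, and is obtained in $W^{1,p}$ for $p<2$. The endpoint is known in related problems through refined rigidity estimates and equi-integrability; see [ADD, NR]. Lemma 2 gives the lower bound and the endpoint $p=2$ together, using only the original $L^2$ rigidity estimate.

Connectedness and total geodesy of $\mathcal R$ are not needed for the theorem. We recover them in Section 6 from the identity behind Lemma 1.

**Sources of ideas.** For $n=3$, our coordinate is a multiple of the vector part of a unit quaternion. It is classical that a linear function of a rotation is quadratic in the quaternion; see [H]. The Morse–Bott theory of such functions goes back to Frankel [F]. Cayley charts for their critical sets appear in [MVPS], and the maximizers are listed explicitly in [C]. That semidefiniteness makes the set $T_P$ below a linear space is noted, for $n=3$, in [MP]. The truncation at height $\varepsilon^{-1/2}$ and the recovery displacements are standard [FJM, DNP, MM]. The splitting in Lemma 2 is in the spirit of Brezis and Lieb [BL].

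## 2. Setting and statement

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Put $H=W^{1,2}(\Omega;\mathbb R^n)$, with norm $\|\cdot\|$. Matrices carry the Frobenius inner product, and $\mathrm{Skew}$ is the space of skew-symmetric matrices. Limits are taken along an arbitrary sequence $\varepsilon\to0^+$.

The only result we use beyond textbook material is the following one, which [MM] also takes as given.

**Rigidity estimate** [FJM, Theorem 3.1]. *There is $K=K(\Omega)$ such that for each $y\in H$ there is $R\in SO(n)$ with*
$$
\int_\Omega|\nabla y-R|^2\le K\int_\Omega \operatorname{dist}^2(\nabla y,SO(n)). \tag{1}
$$

### The stored energy

Let $W:\Omega\times\mathbb R^{n\times n}\to[0,\infty]$ be a Carathéodory function. Assume that, for a.e. $x$ and all matrices $A,B$:

- **(W1)** $W(x,RA)=W(x,A)$ and $W(x,R)=0$ for all $R\in SO(n)$.
- **(W2)** $W(x,A)\ge c\operatorname{dist}^2(A,SO(n))$, with a constant $c>0$.
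- **(W3)** $|W(x,I+B)-Q(x,B)|\le\omega(|B|)$, where $\omega(t)=o(t^2)$ as $t\to0$ and $Q(x,\cdot)$ is a quadratic form with coefficients in $L^\infty(\Omega)$.

In [MM], $Q(x,\cdot)=\frac12D^2_AW(x,I)$.

Recall that the zero set of a nonnegative quadratic form is the kernel of its bilinear form, by Cauchy–Schwarz. The form $Q(x,\cdot)$ is nonnegative because $W\ge0$. It vanishes on $\mathrm{Skew}$ because $W(x,e^{tA})=0$ for skew $A$. Hence $Q(x,\nabla u)=Q(x,e(u))$, where $e(u)=\operatorname{sym}\nabla u$. Set
$$
E_\varepsilon(u)=\frac1{\varepsilon^2}\int_\Omega W(x,I+\varepsilon\nabla u),\qquad E_0(u)=\int_\Omega Q(x,e(u)).
$$

### The loads

Let $L$ be a bounded linear functional on $H$ that vanishes on constants. This includes all equilibrated forces
$$
L(y)=\int_{\partial\Omega}f\cdot y\,d\mathcal H^{n-1}+\int_\Omega g\cdot y\,dx,\qquad f\in L^2(\partial\Omega;\mathbb R^n),\quad g\in L^2(\Omega;\mathbb R^n).
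$$
For a matrix $A$ put $F(A)=L(x\mapsto Ax)$, and define
$$
G(R)=\max_{SO(n)}F-F(R),\qquad \mathcal R=\{R\in SO(n):G(R)=0\}.
$$
The elements of $\mathcal R$ are the *optimal rotations*. The normalized total energy is
$$
J_\varepsilon(y)=\int_\Omega W(x,\nabla y)-\varepsilon L(y)+\varepsilon\max_{SO(n)}F .
$$

Let $P\in\mathcal R$ and $X\in\mathrm{Skew}$. The function $t\mapsto F(Pe^{tX})$ is maximal at $0$, so
$$
F(PX)=0,\qquad q_P(X):=-\tfrac12F(PX^2)\ge0. \tag{2}
$$
Thus $T_P=\{X\in\mathrm{Skew}:q_P(X)=0\}$ is a linear space. Let $N_P$ be its orthogonal complement in $\mathrm{Skew}$, and write $X=X^\parallel+X^\perp\in T_P\oplus N_P$. For some $\lambda_P>0$,
$$
q_P(X)=q_P(X^\perp)\ge\lambda_P|X^\perp|^2. \tag{3}
$$
Lemma 1 will show that $PT_P$ and $PN_P$ are the tangent and normal spaces of $\mathcal R$ in $SO(n)$ at $P$. So $N_P$ is the space denoted $N\mathcal R_P$ in [MM].

Let $d(R,R')=\min\{|A|:A\in\mathrm{Skew},\ R'=Re^A\}$ be the geodesic distance. It satisfies $d(R,R')=(1+o(1))|R-R'|$ as $|R-R'|\to0$. Let $\Pi(R)$ be any $d$-nearest point to $R$ in the compact set $\mathcal R$. We do not need it to be unique.

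### The convergence

A *frame* for a sequence $y_\varepsilon\in H$ is a sequence $(R_\varepsilon,a_\varepsilon)\in SO(n)\times\mathbb R^n$ such that the displacements $u_\varepsilon$ defined by
$$
y_\varepsilon=R_\varepsilon(x+\varepsilon u_\varepsilon)+a_\varepsilon
$$
are bounded in $H$. Frames are the reference configurations admitted in [MM, Theorem 5.1]. If a frame exists, then the rigid motions nearest to $y_\varepsilon$ in $H$ also form one.

For $u\in H$, $P\in\mathcal R$ and $Z\in N_P$, we write $y_\varepsilon\to(u,P,Z)$ if, for some frame,
$$
u_\varepsilon\rightharpoonup u\ \text{ in }H,\qquad R_\varepsilon\to P,\qquad \frac{R_\varepsilon-\Pi(R_\varepsilon)}{\sqrt\varepsilon}\to PZ. \tag{4}
$$
The limit energy is
$$
J_0(u,P,Z)=\int_\Omega Q(x,e(u))-L(Pu)-\tfrac12F(PZ^2).
$$

**Theorem.**

1. **Compactness.** *We have $-C\varepsilon^2\le\inf J_\varepsilon\le0$. Every sequence with $\sup_\varepsilon \varepsilon^{-2}J_\varepsilon(y_\varepsilon)<\infty$ has a frame. For each of its frames, (4) holds along a subsequence, for some $u\in H$, $P\in\mathcal R$, $Z\in N_P$.*

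2. **Independence of the frame.** *Suppose (4) holds for one frame. For any other frame, the last two limits in (4) hold with the same $P$ and $Z$. Every weak limit point of the new displacements has the form $u+Ax+b$, with $A\in\mathrm{Skew}$ and $b\in\mathbb R^n$.*

3. **Γ-convergence.** *If (4) holds then, with $\kappa=c/(2K)$,*
$$
\varepsilon^{-2}J_\varepsilon(y_\varepsilon)\ge J_0(u,P,Z)+\kappa\|u_\varepsilon-u\|^2-o(1). \tag{5}
$$
*Conversely, for all $u\in H$, $P\in\mathcal R$, $Z\in N_P$ there is a sequence $y_\varepsilon\to(u,P,Z)$ with $\varepsilon^{-2}J_\varepsilon(y_\varepsilon)\to J_0(u,P,Z)$.*

4. **Minimizers.** *Suppose $J_\varepsilon(y_\varepsilon)\le\inf J_\varepsilon+o(\varepsilon^2)$. Then part 1 applies. Along any subsequence satisfying (4), we have $Z=0$ and $u_\varepsilon\to u$ strongly in $W^{1,2}$. Moreover, $(u,P)$ minimizes $E_0(v)-L(P'v)$ over $(v,P')\in H\times\mathcal R$.*

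Parts 1 and 2 contain Theorem 5.1 of [MM]. Parts 3 and 4 contain Theorems 5.2 and 5.3. By (2), the ambiguity in part 2 does not affect $J_0$.

## 3. The half-angle chart

**Lemma 1.** *Fix $P\in\mathcal R$. There is a smooth chart $R\mapsto X(R)\in\mathrm{Skew}$ of $SO(n)$ around $P$, with $X(P)=0$, in which*
$$
G(R)=q_P(X(R)). \tag{6}
$$
*As $R,R'\to P$, it satisfies*
$$
R-R'=P\big(X(R)-X(R')\big)+o\big(|X(R)-X(R')|\big), \tag{7}
$$
$$
R-\Pi(R)=PX(R)^\perp+o\big(|X(R)^\perp|\big). \tag{8}
$$
*In particular, near $P$ the set $\mathcal R$ is $\{R:X(R)\in T_P\}$, a submanifold with tangent space $PT_P$ at $P$.*

**Proof.** For $A\in\mathrm{Skew}$ put
$$
\sigma(A)=e^{A/2}-e^{-A/2}\in\mathrm{Skew}.
$$
Then $\frac12\sigma(A)^2=\frac12(e^A+e^{-A})-I$ is the symmetric part of $e^A-I$. By (2), the skew part contributes nothing to $F(P(e^A-I))$. Therefore
$$
G(Pe^A)=q_P(\sigma(A))\qquad\text{for all }A\in\mathrm{Skew}. \tag{9}
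$$

The maps $A\mapsto Pe^A$ and $\sigma$ are local diffeomorphisms at $0$, with differentials $A\mapsto PA$ and the identity. So $X(Pe^A):=\sigma(A)$, for small $A$, defines a chart satisfying (6). Its inverse is $C^1$ with differential $A\mapsto PA$ at $0$, which gives (7). In particular,
$$
d(R,R')=(1+o(1))\,|X(R)-X(R')|\qquad\text{as }R,R'\to P.
$$

Now let $R\to P$. Then $\Pi(R)\to P$, since $d(R,\Pi(R))\le d(R,P)$. Write $X=X(R)$ and $Y=X(\Pi(R))$. By (6), $Y\in T_P$, and the rotation with coordinate $X^\parallel$ lies in $\mathcal R$. That rotation is no closer to $R$ than $\Pi(R)$ is, so
$$
|X^\perp|^2+|X^\parallel-Y|^2=|X-Y|^2\le(1+o(1))|X^\perp|^2 .
$$
Hence $X-Y=X^\perp+o(|X^\perp|)$, and (8) follows from (7). ∎

Consequently, if $R_\varepsilon\to P$ and $Z\in N_P$, then (8), (6) and (3) give
$$
\frac{R_\varepsilon-\Pi(R_\varepsilon)}{\sqrt\varepsilon}\to PZ
\quad\Longleftrightarrow\quad
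\frac{X(R_\varepsilon)^\perp}{\sqrt\varepsilon}\to Z
\quad\Longrightarrow\quad
\frac{G(R_\varepsilon)}{\varepsilon}\to q_P(Z). \tag{10}
$$

## 4. The elastic energy

**Lemma 2.**

(a) *If $u_\varepsilon\rightharpoonup u$ in $H$, then $E_\varepsilon(u_\varepsilon)\ge E_0(u)+\kappa\|u_\varepsilon-u\|^2-o(1)$.*

(b) *For every $u\in H$ there are $u_\varepsilon\to u$ in $H$ with $E_\varepsilon(u_\varepsilon)\to E_0(u)$.*

**Proof.** We suppress $x$, write $Q(\cdot,\cdot)$ for the symmetric bilinear form of $Q$, and put
$$
W_\varepsilon(B)=\varepsilon^{-2}W(I+\varepsilon B),\qquad \delta_\varepsilon(B)=\varepsilon^{-1}\operatorname{dist}(I+\varepsilon B,SO(n)).
$$
The function $\delta_\varepsilon$ is 1-Lipschitz, and $W_\varepsilon\ge c\,\delta_\varepsilon^2$. By (W3),
$$
|W_\varepsilon(B)-Q(B)|\le\eta_\varepsilon|B|^2\quad\text{for }|B|\le\varepsilon^{-1/2},\qquad \eta_\varepsilon:=\sup_{0<t\le\sqrt\varepsilon}\frac{\omega(t)}{t^2}\to0. \tag{11}
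$$

(a) Let $w_\varepsilon=u_\varepsilon-u$ and $\Omega_\varepsilon=\{|\nabla u|+|\nabla w_\varepsilon|\le\varepsilon^{-1/2}\}$. On $\Omega_\varepsilon$, apply (11) to both $\nabla u_\varepsilon$ and $\nabla w_\varepsilon$ to get
$$
W_\varepsilon(\nabla u_\varepsilon)\ge W_\varepsilon(\nabla w_\varepsilon)+Q(\nabla u)+2Q(\nabla u,\nabla w_\varepsilon)-\eta_\varepsilon\big(|\nabla u_\varepsilon|^2+|\nabla w_\varepsilon|^2\big).
$$
On $\Omega\setminus\Omega_\varepsilon$, use $\delta_\varepsilon(\nabla w_\varepsilon)\le\delta_\varepsilon(\nabla u_\varepsilon)+|\nabla u|$ to get
$$
W_\varepsilon(\nabla u_\varepsilon)\ge\tfrac c2\,\delta_\varepsilon(\nabla w_\varepsilon)^2-c|\nabla u|^2 .
$$
By Chebyshev's inequality $|\Omega\setminus\Omega_\varepsilon|\to0$, so $\mathbf 1_{\Omega_\varepsilon}\nabla u\to\nabla u$ in $L^2$. Since $\nabla w_\varepsilon\rightharpoonup0$, the integral of $Q(\nabla u,\nabla w_\varepsilon)$ over $\Omega_\varepsilon$ tends to $0$. Integrating the two inequalities therefore gives
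$$
E_\varepsilon(u_\varepsilon)\ge E_0(u)+\frac c2\int_\Omega\delta_\varepsilon(\nabla w_\varepsilon)^2-o(1).
$$

Now apply (1) to the map $x+\varepsilon w_\varepsilon$. This yields constant matrices $M_\varepsilon$ with
$$
K\int_\Omega\delta_\varepsilon(\nabla w_\varepsilon)^2\ge\int_\Omega|\nabla w_\varepsilon-M_\varepsilon|^2\ge\int_\Omega|\nabla w_\varepsilon|^2-\frac1{|\Omega|}\Big|\int_\Omega\nabla w_\varepsilon\Big|^2=\|w_\varepsilon\|^2-o(1).
$$
The second inequality holds because the mean is the best constant approximation in $L^2$. The last step uses $w_\varepsilon\rightharpoonup0$ and Rellich's theorem. This proves (a).

(b) Lipschitz maps are dense in $H$, so we can choose $u_\varepsilon\to u$ with $\|\nabla u_\varepsilon\|_{L^\infty}\le\varepsilon^{-1/2}$. By (11), $E_\varepsilon(u_\varepsilon)=E_0(u_\varepsilon)+o(1)\to E_0(u)$. ∎

## 5. Proof of the theorem

If $y=R(x+\varepsilon u)+a$ with $R\in SO(n)$, then (W1) and $L(a)=0$ give
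$$
\varepsilon^{-2}J_\varepsilon(y)=E_\varepsilon(u)-L(Ru)+\varepsilon^{-1}G(R). \tag{12}
$$

**Part 1.** Given $y\in H$, choose $R$ as in (1), and choose $a$ so that $u$ has mean zero. By (W2) and Poincaré's inequality, $E_\varepsilon(u)\ge\gamma\|u\|^2$ with $\gamma=\gamma(\Omega,c)>0$. Since $G\ge0$,
$$
\varepsilon^{-2}J_\varepsilon(y)\ge\gamma\|u\|^2-\|L\|\,\|u\| .
$$
So $\inf J_\varepsilon\ge-C\varepsilon^2$, and every sequence with $\varepsilon^{-2}J_\varepsilon(y_\varepsilon)$ bounded above has a frame. Also $\inf J_\varepsilon\le0$, because $J_\varepsilon$ vanishes at optimal rotations.

Take any frame of such a sequence. Since $E_\varepsilon\ge0$, (12) gives $G(R_\varepsilon)=O(\varepsilon)$. Along a subsequence, $u_\varepsilon\rightharpoonup u$ and $R_\varepsilon\to P$. Then $G(P)=0$, so $P\in\mathcal R$. In the chart at $P$, (3) and (6) give
$$
\lambda_P|X(R_\varepsilon)^\perp|^2\le G(R_\varepsilon)=O(\varepsilon).
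$$
Along a further subsequence, $X(R_\varepsilon)^\perp/\sqrt\varepsilon$ thus converges to some $Z\in N_P$. Now (10) gives (4).

**Part 2.** Mark the second frame with primes. Comparing the two expressions for $\nabla y_\varepsilon$ gives
$$
\frac{R_\varepsilon-R'_\varepsilon}{\varepsilon}=R'_\varepsilon\nabla u'_\varepsilon-R_\varepsilon\nabla u_\varepsilon . \tag{13}
$$
The right side is bounded in $L^2$, so $R_\varepsilon-R_\varepsilon'=O(\varepsilon)$. Hence $R'_\varepsilon\to P$, and $X(R_\varepsilon)-X(R'_\varepsilon)=O(\varepsilon)$ by (7). By (10), the two frames give the same $Z$.

Suppose $u'_\varepsilon\rightharpoonup u'$ along a subsequence. By (13) and (7), $\nabla(u'-u)$ is the weak limit of the constant skew matrices $(X(R_\varepsilon)-X(R'_\varepsilon))/\varepsilon$. It is therefore a constant skew matrix $A$. Since $\Omega$ is connected, $u'=u+Ax+b$.

**Part 3.** If (4) holds, then $R_\varepsilon u_\varepsilon\rightharpoonup Pu$. Together with (10), this shows that the last two terms of (12) converge to $-L(Pu)+q_P(Z)$. Lemma 2(a) now gives (5).

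For the recovery sequence, take $u_\varepsilon$ from Lemma 2(b). For small $\varepsilon$, define $R_\varepsilon$ in the chart at $P$ by $X(R_\varepsilon)=\sqrt\varepsilon Z$, and put $y_\varepsilon=R_\varepsilon(x+\varepsilon u_\varepsilon)$. Then (4) holds by (10), and (12) converges to $J_0(u,P,Z)$.

**Part 4.** Part 1 applies because $\inf J_\varepsilon\le0$. Pass to a subsequence satisfying (4). For any $(v,P')\in H\times\mathcal R$, compare $y_\varepsilon$ with a recovery sequence for $(v,P',0)$. Almost minimality and (5) give
$$
J_0(u,P,0)+q_P(Z)+\kappa\limsup_{\varepsilon\to0}\|u_\varepsilon-u\|^2\le J_0(v,P',0).
$$
The second and third terms are nonnegative, so $(u,P)$ is a minimizer. Choosing $(v,P')=(u,P)$ shows that both terms vanish. Hence $u_\varepsilon\to u$ in $H$, and $Z=0$ by (3). ∎

## 6. Complement: the global shape of the optimal set

Lemma 1 shows that $\mathcal R$ is a compact submanifold without boundary and identifies its tangent spaces. Identity (9) also gives the rest of [MM, Proposition 4.1].

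**Proposition.** *For each $P\in\mathcal R$ we have $\mathcal R=\{Pe^A:A\in T_P\}$. Any two points of $\mathcal R$ are joined by a minimizing geodesic of $SO(n)$ that lies in $\mathcal R$. In particular, $\mathcal R$ is connected and totally geodesic.*

**Proof.** Write $F(PB)=\operatorname{tr}(SB)$. By (2), $S$ is symmetric. The bilinear form of $q_P$ is
$$
(X,Y)\mapsto-\tfrac14\operatorname{tr}\big((SX+XS)Y\big),
$$
and $SX+XS$ is skew. Hence $T_P=\{X\in\mathrm{Skew}:SX=-XS\}$. This space is closed under odd powers, and therefore under $\sigma$. By (9), $Pe^{A}\in\mathcal R$ for every $A\in T_P$.

Conversely, let $R\in\mathcal R$, and write $R=Pe^A$ with $|A|=d(P,R)$. The nonzero eigenvalues of $A$ are $\pm i\theta_j$ with $0<\theta_j\le\pi$; otherwise, subtracting $2\pi$ from an angle would reduce $|A|$. The corresponding eigenvalues of $\sigma(A)$ are $\pm is_j$, where $s_j=2\sin(\theta_j/2)>0$. Distinct $\theta_j$ give distinct $s_j$, so there is a real polynomial $p$ with $p(-s_j^2)=\theta_j/s_j$ for all $j$. Then
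$$
A=\sigma(A)\,p(\sigma(A)^2).
$$
By (9), $\sigma(A)\in T_P$. Closure under odd powers gives $A\in T_P$. Thus the minimizing geodesic $t\mapsto Pe^{tA}$, $0\le t\le1$, lies in $\mathcal R$. ∎
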